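# A short proof of the Klainerman–Rodnianski $L^1$ estimate for singular transport equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klainerman and Rodnianski proved an $L^1$ estimate with a single logarithmic loss for $\partial_tu-aMu=g$, where $M$ is a singular integral and $a$ is a small coefficient of critical regularity. We give a short proof. We construct one norm in which $aM$ is bounded with no loss, and then use Gronwall's inequality and one integration by parts. The proof needs no smallness, no spatial weight and no smoothness of the symbol at the origin. It also gives a weak type $(1,1)$ estimate.

## 1. Introduction

Consider the equation
$$
\partial_tu-a(t,x)Mu=g,\qquad u(0)=0,\qquad (t,x)\in[0,1]\times\mathbb R^d, \tag{1}
$$
where $M$ is the Fourier multiplier with a bounded symbol $m$. As in [KR], the functions $a$ and $g$ are smooth and compactly supported; Section 5 removes this assumption. Thus (1) is a linear ordinary differential equation in $L^2$, with a unique solution $u\in C([0,1];L^2)$.

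We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$, and $\|v\|_{1,\infty}=\sup_{\lambda>0}\lambda\,|\{|v|>\lambda\}|$.

### Previous results

**Theorem A** (Klainerman–Rodnianski [KR, Main Theorem]). *Let $d=2$ and $|\partial^\alpha m(\xi)|\le\mu(1+|\xi|)^{-|\alpha|}$ for $|\alpha|\le 8$. Suppose that $a=\partial_tb+c$ and that the norms*
$$
\|a\|_{L^2_tH^1},\qquad \|b\|_{L^2_tH^2},\qquad \|\partial_tb\|_{L^2_tH^1},\qquad \|c\|_{L^1_tB^1_{2,1}}
$$
*are sufficiently small. Then*
$$
\sup_{0\le t\le1}\|u(t)\|_1\le C\Big(\|g\|_{L^1_{t,x}}\log\big(2+\|\langle x\rangle^3g\|_{L^\infty_{t,x}}\big)+1\Big).
$$

The difficulty is that each application of $M$ costs a logarithm in $L^1$, whereas the theorem allows only one logarithm in total.

The proof in [KR] is the only one I know of. It expands $u$ in a time-ordered series. The products $Ma_{k_1}M\cdots a_{k_n}M$ of Littlewood–Paley pieces are estimated by induction on $n$. This uses a second $n$-fold frequency decomposition and a localized logarithmic inequality whose parameter depends on all the frequencies. To handle $\partial_tb$, the frequencies are then ordered, integrations by parts are performed on simplices, and the resulting factorials are balanced. Smallness makes the series converge.

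Elgindi [E] studied the related equation $\partial_tf=H(af)$, with $H$ the Hilbert transform. He showed that the $L^p$ bounds grow at most linearly in $p$ if $a$ is Dini continuous, and can grow exponentially if $a$ is only bounded. He also remarked that it was unclear whether the result of [KR] extends to the Hilbert transform.

### The result

**Theorem 1.** *Let $d\ge1$, and assume the Mikhlin condition*
$$
|\partial^\alpha m(\xi)|\le\mu|\xi|^{-|\alpha|}\qquad(\xi\ne0,\ |\alpha|\le d+2). \tag{2}
$$
*Suppose that $a=\partial_tb+c$, where*
$$
\Delta:=\|b\|_{L^2_tH^{d/2+1}}+\|\partial_tb\|_{L^2_tH^{d/2}}+\|c\|_{L^1_tB^{d/2}_{2,1}}<\infty .
$$
*Put $G_p=\int_0^1\|g(t)\|_p\,dt$ and $K=C\exp(C\mu^2\Delta^2)$, with a suitable constant $C=C(d)$. Then*
$$
\sup_{0\le t\le 1}\|u(t)\|_1\le K\big(G_1\log\rho+G_2/\rho\big)\qquad\text{for every }\rho\ge2, \tag{3}
$$
*and*
$$
\sup_{0\le t\le 1}\|u(t)\|_{1,\infty}\le KG_1. \tag{4}
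$$

**Theorem 1 implies Theorem A.** Take $\rho=2+\|g\|_{L^\infty_{t,x}}$. Since $G_2\le G_1+\|g\|_{L^\infty_{t,x}}$, estimate (3) gives
$$
\sup_{0\le t\le 1}\|u(t)\|_1\le2K\Big(\|g\|_{L^1_{t,x}}\log\big(2+\|g\|_{L^\infty_{t,x}}\big)+1\Big).
$$
For $d=2$ this is Theorem A, without the smallness assumption and without the weight $\langle x\rangle^3$.

### What is new

The main contribution is the proof, which has two steps.

1. We write functions as $\sum_nM^nf_n$ and measure them by $\sum_n2^n\|f_n\|_1$. Applying $M$ shifts the index. One identity shows that multiplication by a Besov function is also bounded. The logarithm is paid only once, on returning to $L^1$.
2. We truncate $\partial_tb$ at frequency $2^k$. Gronwall's inequality then costs $e^{C\Delta\sqrt{k+1}}$. One integration by parts gains $2^{-k/2}$ in the difference of consecutive approximate solutions, so these differences are summable.

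There is no series expansion of the solution, no multilinear estimate, no induction and no combinatorics. Beyond elementary inequalities, the only result quoted is the classical Mikhlin–Hörmander theorem.

The statement also improves on Theorem A. Besides removing smallness and the weight, it gives the lossless estimate (4). It also covers equation (1) when $M$ is the Hilbert transform or a Riesz transform.

Several ideas come from earlier work. The high-frequency commutator bound, the use of Bernstein's inequality at low frequencies, and the gain of half a derivative from $b$ all appear in [KR]; we prove the forms we need. Renorming with geometric weights is a classical device (compare [RS]). Sums of singular integrals of $L^1$ functions are used for a different transport problem in [BC]. The $\sqrt{k}$ cost of a frequency truncation is the mechanism of the Brezis–Gallouet inequality [BG].

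## 2. Notation and standard facts

Throughout, $C$ and the constants implied by $\lesssim$ depend only on $d$.

Fix $\phi\in C_c^\infty(\mathbb R^d)$ with $0\le\phi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $k\ge0$, let $S_k$ be the multiplier with symbol $\phi(2^{-k}\xi)$. Put $P_0=S_0$, $P_k=S_k-S_{k-1}$ for $k\ge1$, and $h_k=P_kh$. The Besov space $B=B^{d/2}_{2,1}$ has the norm
$$
\|h\|_B=\sum_{k\ge0}2^{kd/2}\|h_k\|_2 .
$$
The operators $S_k$ are uniformly bounded on every $L^p$. Bernstein's inequalities read
$$
\|S_kf\|_2\lesssim2^{kd/2}\|f\|_1,\qquad \|h_k\|_\infty+2^{-k}\|\nabla h_k\|_\infty\lesssim2^{kd/2}\|h_k\|_2. \tag{5}
$$
In particular $\|h\|_2+\|h\|_\infty\lesssim\|h\|_B$.

Dividing $M$ by $2^{d+2}\mu$, and multiplying $a,b,c$ by the same number, **we may assume that $\mu=2^{-d-2}$.** For $n\ge1$ and $|\alpha|\le d+2$, the Leibniz rule then gives
$$
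|\partial^\alpha(m^n)(\xi)|\le n^{|\alpha|}\mu^n|\xi|^{-|\alpha|}\le|\xi|^{-|\alpha|}.
$$
So every power $T=M^n$, $n\ge0$, satisfies (2) with constant $1$. This has two consequences, both uniform in $n$.

First, Plancherel's theorem and the Mikhlin–Hörmander theorem [G, Theorem 6.2.7] give
$$
\|Tf\|_2\le\|f\|_2,\qquad \|Tf\|_{1,\infty}\lesssim\|f\|_1. \tag{6}
$$

Second, for $j\ge1$ the convolution kernel $K_j$ of $TP_j$ satisfies
$$
\int|x|\,|K_j(x)|\,dx\lesssim2^{-j}. \tag{7}
$$
Indeed, after the rescaling $\xi\mapsto2^j\xi$, the symbol of $TP_j$ is supported in $\frac12\le|\xi|\le2$ and is bounded in $C^{d+2}$. Integration by parts gives $|K_j(x)|\lesssim2^{jd}(1+2^j|x|)^{-d-2}$, and (7) follows.

## 3. A norm in which nothing is lost

Let $X=L^1\cap L^2$. The first lemma moves a Besov coefficient past a singular integral.

**Lemma 2.** *Let $T=M^n$ with $n\ge0$, let $h\in B$, and let $f\in X$. There are $f',f''\in X$ such that*
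$$
h\,Tf=Tf'+f'',\qquad \|f'\|_1+\|f''\|_1\lesssim\|h\|_B\|f\|_1 .
$$

*Proof.* Since $I-S_k=\sum_{j>k}P_j$ strongly on $L^2$, we have the identity
$$
h_kTf=T\underbrace{(I-S_k)(h_kf)}_{f_k'}+\underbrace{h_kTS_kf+\sum_{j>k}[h_k,TP_j]f}_{f_k''}. \tag{8}
$$
Put $\beta_k=2^{kd/2}\|h_k\|_2$. By (5) and (6),
$$
\|f_k'\|_1\lesssim\|h_k\|_\infty\|f\|_1\lesssim\beta_k\|f\|_1,\qquad
\|h_kTS_kf\|_1\le\|h_k\|_2\|S_kf\|_2\lesssim\beta_k\|f\|_1 .
$$
The commutator $[h_k,TP_j]$ has kernel $(h_k(x)-h_k(y))K_j(x-y)$. By (7) and (5),
$$
\|[h_k,TP_j]f\|_1\lesssim2^{-j}\|\nabla h_k\|_\infty\|f\|_1\lesssim2^{k-j}\beta_k\|f\|_1 .
$$
Summing over $j>k$, we obtain $\|f_k'\|_1+\|f_k''\|_1\lesssim\beta_k\|f\|_1$.

Also $f_k'$ and $f_k''=h_kTf-Tf_k'$ have $L^2$ norms $\lesssim\beta_k\|f\|_2$. Since $\sum_k\beta_k=\|h\|_B$, the series $f'=\sum_kf_k'$ and $f''=\sum_kf_k''$ converge in both $L^1$ and $L^2$. Summing (8) over $k$ proves the lemma. ∎

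Let $V\subset L^2$ be the space of finite sums $\sum_{n\ge0}M^nf_n$ with $f_n\in X$. Here $n$ is only a label, not a frequency. On $V$ define the seminorm
$$
\|v\|_*=\inf\Big\{\sum_n2^n\|f_n\|_1:\ v=\sum_nM^nf_n,\ f_n\in X\Big\}.
$$
Directly from the definition,
$$
\|f\|_*\le\|f\|_1\quad(f\in X),\qquad \|Mv\|_*\le2\|v\|_*\quad(v\in V). \tag{9}
$$

**Lemma 3.** *For $h\in B$ and $v\in V$,*
$$
\|hv\|_*\lesssim\|h\|_B\|v\|_*,\qquad \|v\|_{1,\infty}\lesssim\|v\|_* .
$$

*Proof.* Let $v=\sum_nM^nf_n$. Lemma 2 gives $\|hM^nf_n\|_*\lesssim2^n\|h\|_B\|f_n\|_1$, and we sum over $n$. Next, by (6), for every $\lambda>0$,
$$
|\{|v|>\lambda\}|\le\sum_n\big|\{|M^nf_n|>2^{-n-1}\lambda\}\big|\lesssim\frac1\lambda\sum_n2^n\|f_n\|_1 .
$$
Taking the infimum over representations of $v$ proves both claims. ∎

We return from weak $L^1$ to $L^1$ by the usual splitting into level sets.

**Lemma 4.** *For $h\in B$, $v\in V$ and $\rho\ge2$,*
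$$
\|hv\|_1\lesssim\|h\|_B\big(\|v\|_{1,\infty}\log\rho+\|v\|_2/\rho\big).
$$

*Proof.* We may assume $v\ne0$. Put $A=\|v\|_{1,\infty}$ and $\lambda=\|v\|_2/\rho$. Then
$$
\int_{|v|\le\lambda}|v|^2\le\int_0^\lambda2s\,\frac As\,ds=2A\lambda\le(A+\lambda)^2,
$$
$$
\int_{\lambda<|v|\le\rho^2\lambda}|v|\le A+\int_\lambda^{\rho^2\lambda}\frac As\,ds=A(1+2\log\rho),
\qquad
\int_{|v|>\rho^2\lambda}|v|\le\frac{\|v\|_2^2}{\rho^2\lambda}=\lambda .
$$
Estimate $\int|hv|$ using $\|h\|_2$ on the first set and $\|h\|_\infty$ on the other two. ∎

Now fix $\rho\ge2$, and give $X$ the norm
$$
\|f\|_X=\|f\|_1+\|f\|_*\log\rho+\|f\|_2/\rho .
$$
By (9) it is equivalent to $\|f\|_1+\|f\|_2$, so $X$ is a Banach space.

**Proposition 5.** *For $h\in B$ and $f\in X$, with a constant independent of $\rho$,*
$$
\|hMf\|_X\lesssim\|h\|_B\|f\|_X. \tag{10}
$$

*Proof.* By Lemma 3 and (9), we have $\|hMf\|_*\lesssim\|h\|_B\|f\|_*$ and $\|Mf\|_{1,\infty}\lesssim\|f\|_*$. Lemma 4 with $v=Mf$ therefore gives
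$$
\|hMf\|_1\lesssim\|h\|_B\big(\|f\|_*\log\rho+\|f\|_2/\rho\big).
$$
Finally, $\|hMf\|_2\le\|h\|_\infty\|f\|_2\lesssim\|h\|_B\|f\|_2$. ∎

## 4. Proof of Theorem 1

Put $\Gamma=\int_0^1\|g(t)\|_X\,dt$. By (9), $\Gamma\lesssim G_1\log\rho+G_2/\rho$. It suffices to prove
$$
\sup_{0\le t\le 1}\|u(t)\|_X\lesssim e^{C\Delta^2}\,\Gamma. \tag{11}
$$
Indeed, (3) follows at once. For (4), divide (11) by $\log\rho$ and let $\rho\to\infty$. This gives $\|u(t)\|_*\lesssim e^{C\Delta^2}G_1$, and Lemma 3 applies.

If $b=0$, then (11) is just (10) and Gronwall's inequality. In general we truncate $b$.

**Step 1: the truncated equations.** For $k\ge0$ put $a^{(k)}=c+S_k\partial_tb$. By Cauchy–Schwarz,
$$
\|S_kh\|_B\le\sum_{j\le k+1}2^{jd/2}\|h_j\|_2\lesssim\sqrt{k+1}\,\|h\|_{H^{d/2}} .
$$
Hence
$$
\int_0^1\|a^{(k)}(t)\|_B\,dt\lesssim\Delta\sqrt{k+1}. \tag{12}
$$
By (10) and (12), the problem
$$
\partial_tu^{(k)}=a^{(k)}Mu^{(k)}+g,\qquad u^{(k)}(0)=0,
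$$
is a linear ordinary differential equation in $X$ with an integrable coefficient. It has a unique solution $u^{(k)}\in W^{1,1}([0,1];X)$.

The function $y(t)=\int_0^t\|\partial_su^{(k)}\|_X\,ds$ dominates $\|u^{(k)}(t)\|_X$. Thus $y'\le C\|a^{(k)}\|_B\,y+\|g\|_X$, and Gronwall's inequality gives
$$
\int_0^1\|\partial_tu^{(k)}\|_X\,dt\le e^{C\Delta\sqrt{k+1}}\,\Gamma. \tag{13}
$$

**Step 2: consecutive solutions are close.** Let $k\ge1$ and $b_k=P_kb$. By frequency localization, $b_k\in W^{1,2}([0,1];B)$ and $\|b_k\|_{L^2_tH^{d/2}}\lesssim2^{-k}\Delta$. The fundamental theorem of calculus, applied to $\|b_k(t)\|_{H^{d/2}}^2$, gives
$$
\sup_t\|b_k(t)\|_B^2\lesssim\|b_k\|_{L^2_tH^{d/2}}^2+2\|b_k\|_{L^2_tH^{d/2}}\|\partial_tb_k\|_{L^2_tH^{d/2}}\lesssim2^{-k}\Delta^2. \tag{14}
$$

The difference $w=u^{(k)}-u^{(k-1)}$ satisfies
$$
\partial_tw=a^{(k)}Mw+(\partial_tb_k)Mu^{(k-1)},\qquad w(0)=0 .
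$$
Integrate in time, and integrate the last term by parts using $u^{(k-1)}(0)=0$:
$$
w(t)=\int_0^ta^{(k)}(s)Mw(s)\,ds+\int_0^t\big(b_k(t)-b_k(s)\big)M\partial_su^{(k-1)}(s)\,ds .
$$
By (10), (13) and (14), the second integral has $X$-norm $\lesssim\Delta2^{-k/2}e^{C\Delta\sqrt{k}}\,\Gamma$. Gronwall's inequality, with (10) and (12), now yields
$$
\sup_t\|u^{(k)}(t)-u^{(k-1)}(t)\|_X\lesssim\Delta\,2^{-k/2}e^{C\Delta\sqrt{k+1}}\,\Gamma. \tag{15}
$$

**Step 3: summation.** We have
$$
C\Delta\sqrt{k+1}\le C^2\Delta^2+\frac{k+1}4,\qquad e^{1/4}<2^{1/2}.
$$
So the bounds (15) are dominated by a convergent geometric series. Together with (13) for $k=0$, this shows that $u^{(k)}$ converges in $C([0,1];X)$ to a function $\tilde u$ satisfying (11).

Finally, $a^{(k)}\to a$ in $L^1_tL^2$ and $Mu^{(k)}\to M\tilde u$ in $C([0,1];L^2)$. Hence $a^{(k)}Mu^{(k)}\to aM\tilde u$ in $L^1_{t,x}$, and $\tilde u$ solves (1). By uniqueness, $\tilde u=u$. This proves (11), and with it Theorem 1 and Theorem A. ∎

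## 5. Two complements

Neither of these is needed for Theorem A as stated above.

**Systems.** It is noted in [KR] that the result extends to systems. So does our proof. Let $u,g$ take values in $\mathbb C^N$, and let $a,b,c,m$ be $N\times N$ matrices. Let $M_1,\dots,M_r$, with $r=N^2$, be the scalar entries of $M$, normalized as in Section 2.

In the definition of $V$ and $\|\cdot\|_*$, replace $M^n$ by the scalar operators $M_1^{\nu_1}\cdots M_r^{\nu_r}$, where $\nu\in\mathbb N_0^r$, and replace $2^n$ by $2^{|\nu|}$. These operators satisfy (2) with constant $1$, by the same Leibniz computation. Lemma 2 holds with the same proof for scalar $T$, matrix-valued $h$ and vector-valued $f$. The constant $2$ in (9) becomes $2r$. In Lemma 3, use the levels $2^{-|\nu|-r}\lambda$, whose sum is $\lambda$. The rest is unchanged, with constants that also depend on $N$.

**Rough coefficients and data.** Suppose only that $\Delta<\infty$ and $g\in L^1_t(L^1\cap L^2)$. Section 4 still constructs a solution in $C([0,1];X)$ satisfying (3) and (4), since the smoothness of $a$ was used only for uniqueness.

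Uniqueness in $C([0,1];L^2)$ also persists. By (5) and interpolation, $\|h_j\|_4\lesssim2^{jd/4}\|h_j\|_2$. Hence $a\in L^1_tL^4$ and
$$
\|a-a^{(k)}\|_{L^1_tL^4}\lesssim2^{-kd/4}\Delta .
$$
Let $z\in C([0,1];L^2)$ solve (1) with $g=0$. The equation and Hölder's inequality show that $z\in C([0,1];L^{4/3})$. By the Mikhlin–Hörmander theorem, $M$ is bounded on $L^{4/3}$. Writing $\partial_tz=a^{(k)}Mz+(a-a^{(k)})Mz$, we obtain from (12) and Gronwall's inequality
$$
\sup_t\|z(t)\|_{4/3}\lesssim\Delta\,2^{-kd/4}e^{C\Delta\sqrt{k+1}}\sup_t\|z(t)\|_2 .
$$
Letting $k\to\infty$ gives $z=0$.

## References

[BC] F. Bouchut and G. Crippa, *Lagrangian flows for vector fields with gradient given by a singular integral*, arXiv:1208.6374.

[BG] H. Brezis and T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. **4** (1980), 677–681.

[E] T. M. Elgindi, *Sharp $L^p$ estimates for singular transport equations*, arXiv:1407.2286.

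[G] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Graduate Texts in Mathematics 249, Springer, 2014.

[KR] S. Klainerman and I. Rodnianski, *Sharp $L^1$ estimates for singular transport equations*, J. Eur. Math. Soc. **10** (2008), 477–505; arXiv:0704.3866.

[RS] G.-C. Rota and W. G. Strang, *A note on the joint spectral radius*, Indag. Math. **22** (1960), 379–381.
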